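\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}

\title{Exponentially many smooth structures on $K3$\\ with a fixed complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
The topological manifold underlying the $K3$ surface carries infinitely many
smooth structures \cite{FM}. To obtain a finite counting problem one can bound
the size of a description of the manifold. Martelli \cite{mar} did this with
Kirby diagrams. He showed that the number of simply-connected homeomorphism
types of complexity at most $n$ is quadratic in $n$, and asked whether the
number of diffeomorphism types is larger. Auckly \cite{au} proved that it is:
for some $c>0$ and all large $n$, at least $n^{c\sqrt[3]{n}}$ smooth manifolds
of complexity at most $n$ are homeomorphic to $K3$. This paper gives a short
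proof of Auckly's theorem, which also raises the bound to $2^{cn}$.

We use the same notion of complexity as these two papers. Take a handle
decomposition of a closed, connected, orientable smooth $4$-manifold with one
$0$-handle. Its Kirby diagram is a planar picture of the boundary of that
handle; see \cite{GS}. A $1$-handle appears as a pair of disks, which are the
projections of its two feet, and the feet are identified by a reflection. The
attaching circles of the $2$-handles appear as strands that close up or end on
the disks. The \emph{weight} of the diagram is the total number of disks,
strands and crossings. Framings, $3$-handles and $4$-handles do not contribute.
The \emph{complexity} of the manifold is the least weight of a Kirby diagram
for it.

Auckly performs knot surgery along a family of knots due to Levine. He computes
their Alexander polynomials, simplifies explicit diagrams of the resulting
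manifolds by a sequence of handle moves, and estimates the crossings that
remain. We use logarithmic transforms instead, and need neither knots nor
explicit diagrams. The point is that the transform of multiplicity $p$ can be
assembled from $O(\log p)$ copies of four fixed pieces. Section~\ref{man}
describes the manifolds, section~\ref{diag} converts the pieces into a Kirby
diagram, and section~\ref{cx} does the count.

The individual devices are known. Fibonacci numbers were used by Riley
\cite{ri} to write matrices in $SL_3(\Z)$ as words of logarithmic length, in
his proof of a theorem of Lubotzky, Mozes and Raghunathan \cite{LMR}. Stacking
triangulated mapping cylinders is the idea behind layered triangulations of
$3$-manifolds; see \cite{JR,cha}. Collapsing a maximal tree is a standard way
to obtain a Kirby diagram, and Martelli has a linear bound like our
Theorem~\ref{tri} for special shadows \cite[Theorem 1.9]{mar}. What is new
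here, as far as we know, is the logarithmic bound on the complexity of these
manifolds and the resulting count.

\section{The manifolds}\label{man}
Let $W$ be the complement, in an elliptic $K3$ surface, of the interior of a
tubular neighborhood $D^2\times T^2$ of a regular fiber. Let $V=T^2\times D^2$.
Identify both
\[
\partial W=\partial D^2\times T^2\qquad\text{and}\qquad
\partial V=T^2\times\partial D^2
\]
with $T^3=\R^3/\Z^3$, keeping the factors in the order written. Thus
$\partial D^2$ is the first circle in $\partial W$ and the third circle in
$\partial V$. A matrix $A\in GL_3(\Z)$ defines a diffeomorphism
$\partial V\to\partial W$, and the closed orientable manifold $W\cup_AV$ is
called a \emph{logarithmic transform} of $K3$. Its \emph{multiplicity} is the
absolute value of the first coordinate of $Ae_3$, where $e_3=(0,0,1)$.

We quote the following standard facts. They take the place of the knot surgery
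theorem quoted in \cite{au}, and they say nothing about complexity.

\begin{thm}\label{log}
Up to diffeomorphism, $W\cup_AV$ depends only on its multiplicity $p$. Denote
it by $X_p$. The manifolds $X_1,X_3,X_5,\dots$ are simply-connected,
homeomorphic to $K3$, and pairwise non-diffeomorphic.
\end{thm}

For the first statement see \cite[\S3]{FS} or \cite[\S8.3]{GS}, and for the
rest see \cite[\S3.3]{GS}, where $X_p$ is called $E(2)_p$. The homeomorphisms
come from Freedman's theorem. The smooth structures differ because $X_p$ has
exactly $p$ Seiberg--Witten basic classes \cite[\S8]{FS},
\cite[Theorem 3.3.6]{GS}.

We are therefore free to choose a convenient gluing matrix for each $p$. Ours
will be a product of the two matrices
\[
G_\epsilon=\begin{pmatrix}1&1&\epsilon\\ 1&0&0\\ 0&0&1\end{pmatrix}
\in GL_3(\Z),\qquad \epsilon\in\{0,1\}.
\]
Let $F_0=0$, $F_1=1$, $F_{k+1}=F_k+F_{k-1}$ be the Fibonacci numbers. The
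matrix $G_\epsilon$ sends $e_3$ to $e_3+\epsilon(F_1,F_0,0)$, and it sends
$(F_k,F_{k-1},0)$ to $(F_{k+1},F_k,0)$. By induction on $N$,
\[
G_{\epsilon_1}\cdots G_{\epsilon_N}\,e_3
=e_3+\sum_{k=1}^N\epsilon_k\,(F_k,F_{k-1},0).
\]
So this product has multiplicity $\sum_{k=1}^N\epsilon_kF_k$.

Every integer $p$ with $0\le p<F_{N+1}$ is such a sum. This is clear for $N=1$.
For $N\ge2$, one of $p$ and $p-F_N$ lies in $[0,F_N)$, and induction applies to
it. Finally $F_{k+2}\ge2F_k$, so $F_{2m+1}\ge2^m$. Hence, for every $p$ with
$1\le p<2^m$, there are $\epsilon_1,\dots,\epsilon_{2m}\in\{0,1\}$ such that
\begin{equation}\label{word}
X_p\cong W\cup_AV,\qquad A=G_{\epsilon_1}\cdots G_{\epsilon_{2m}}.
\end{equation}

\section{Kirby diagrams}\label{diag}
We first triangulate $X_p$, and then turn an arbitrary triangulation into a
Kirby diagram of comparable size. All triangulations are smooth. We use the
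fact that any triangulation of the boundary of a compact smooth manifold
extends to the whole manifold \cite[Theorem 10.6]{mu}. As usual in dimension
four, we do not distinguish between PL and smooth handle decompositions.

Fix a triangulation $\tau$ of $T^3$, and extend it over $W$ and over $V$. For
$\epsilon=0,1$, let $C_\epsilon$ be $T^3\times[0,1]$ with a triangulation that
restricts to $\tau$ on $T^3\times\{0\}$ and to $G_\epsilon(\tau)$ on
$T^3\times\{1\}$. The two ends of $C_\epsilon$ are then simplicially identified
with $(T^3,\tau)$ by
\[
x\mapsto(x,0)\quad\text{(left end)},\qquad
x\mapsto(G_\epsilon x,1)\quad\text{(right end)}.
\]
Subdivide everything barycentrically once, so that gluing these pieces along
their boundaries gives a simplicial complex. Let $B$ be the largest number of
$4$-simplices in any of the four pieces $W,V,C_0,C_1$.

Given the word in \eqref{word}, use these identifications to glue the chain
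\[
W\cup C_{\epsilon_1}\cup\dots\cup C_{\epsilon_{2m}}\cup V .
\]
Crossing $C_\epsilon$ from right to left along the interval factor applies
$G_\epsilon$. So the cylinders form a collar that joins $x\in\partial V$ to
$Ax\in\partial W$, and the chain is diffeomorphic to $W\cup_AV$. Thus
\begin{equation}\label{size}
\text{for $1\le p<2^m$, $X_p$ has a triangulation with at most $(2m+2)B$
$4$-simplices.}
\end{equation}

Now let $M$ be any closed, connected, oriented smooth $4$-manifold,
triangulated with $t$ $4$-simplices. The dual handle decomposition
\cite[Chapter 6]{RS} has a $0$-handle for each $4$-simplex, a $1$-handle for
each of the $5t/2$ tetrahedra, and a $2$-handle for each triangle. Identify
each $4$-simplex with the standard one by an orientation-preserving simplicial
map. Then the boundary $S^3$ of every $0$-handle contains the same
configuration. It consists of five balls, which are feet of $1$-handles, and
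ten arcs of attaching circles, one joining each pair of balls. The attaching
circles continue across each $1$-handle as four parallel arcs.

Once and for all, draw this configuration as a diagram on the equatorial
$2$-sphere of $S^3$. It has five disks, ten strands, and some number $a$ of
crossings. We now have $t$ copies of this diagram on $t$ separate spheres. Two
adjustments turn them into a Kirby diagram.

\medskip
\noindent\emph{Making the identifications standard.}
In a Kirby diagram the two feet of a $1$-handle are identified by a reflection,
that is, by an orientation-reversing map taking disk to disk and upper
half-ball to upper half-ball. Our identifications reverse orientation because
$M$ is oriented, so each is isotopic to a reflection. Performing this isotopy
on one foot drags the ends of four arcs along with it. The effect is to insert
a four-strand braid in a thin shell around that foot.

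Each of our identifications is determined by two faces of the standard simplex
and a bijection between their vertices. So there are at most $5\cdot5\cdot4!$
possibilities, whatever $M$ is. For each one, fix an isotopy, and fix a diagram
of the resulting braid in a thin annulus around the disk. Let $b$ be the
largest number of crossings in these finitely many diagrams. After we insert
one braid for each $1$-handle, all feet are identified by reflections, and the
$t$ diagrams have total weight at most
\[
5t+10t+at+\tfrac52bt .
\]

\noindent\emph{Merging the $0$-handles.}
If a $1$-handle joins two different $0$-handles, the union of the three is a
$4$-ball, which we regard as a single $0$-handle. Its boundary is obtained from
the two $3$-spheres by removing the two feet and gluing by the reflection. Its
diagram is therefore obtained by removing the two disks and gluing the two
punctured $2$-spheres along their boundary circles. The result is again a
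diagram on a $2$-sphere. Two disks have disappeared, some strands have been
joined end to end, and no crossing has been created. So the weight has not
increased.

Since $M$ is connected, $t-1$ such steps leave one $0$-handle. Delete a point
of the $2$-sphere away from the diagram. A planar isotopy, which does not
change the weight, makes each remaining pair of disks mirror images. This is a
Kirby diagram of $M$. With $K=15+a+\frac52b$, we have proved the following.

\begin{thm}\label{tri}
There is a constant $K$ such that every closed, connected, orientable smooth
$4$-manifold that can be triangulated with $t$ $4$-simplices has complexity at
most $Kt$.
\end{thm}

\section{The complexity}\label{cx}
Put $C=4KB$. Since $2m+2\le4m$ for $m\ge1$, combining \eqref{size} with
Theorem~\ref{tri} gives the estimate we need.

\begin{thm}\label{est}
There is a constant $C$ such that
\[
\text{\rm complexity}(X_p)\le Cm\qquad\text{whenever } 1\le p<2^m .
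\]
\end{thm}

Given $n\ge4C$, take $m=\lfloor n/C\rfloor$. There are $2^{m-1}$ odd numbers
$p$ with $1\le p<2^m$. By Theorem~\ref{est} the corresponding manifolds $X_p$
have complexity at most $n$. By Theorem~\ref{log} they are simply-connected,
homeomorphic to $K3$, and pairwise non-diffeomorphic. Their number is
\[
2^{m-1}\ge2^{n/C-2}\ge2^{n/(2C)}.
\]
Since $n^{\sqrt[3]{n}}=2^{\sqrt[3]{n}\log_2n}$ and
$\sqrt[3]{n}\log_2n=o(n)$, we obtain Auckly's theorem in a stronger form.

\begin{thm}\label{main}
There is a constant $c>0$ such that, for all large $n$, at least $2^{cn}$
pairwise non-diffeomorphic simply-connected smooth $4$-manifolds of complexity
at most $n$ are homeomorphic to $K3$. In particular, for all large $n$ there
are at least $n^{\sqrt[3]{n}}$ of them.
\end{thm}

By contrast, for large $n$ the simply-connected manifolds of complexity at most
$n$ fall into at most $\frac5{16}n^2$ homeomorphism classes \cite{mar}.

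Auckly also asks about manifolds with additional structure. Each $X_p$ is a
K\"ahler elliptic surface \cite{FM}, so Theorem~\ref{main} remains true if one
counts only complex surfaces, or only symplectic manifolds. By \eqref{size}, it
also remains true if complexity is replaced by the least number of
$4$-simplices in a triangulation.

It is suggested in \cite{au} that the number of simply-connected diffeomorphism
types may grow like $n^{cn}$. The argument above does not decide this, since a
fixed finite set of pieces yields only exponentially many chains of a given
length. Theorem~\ref{tri}, however, applies to pieces glued in the pattern of
any graph, so it may be useful for that question as well.

\end{document}
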